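\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\iprod}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\conv}{\operatorname{conv}}

\title{Sharp Size Bounds for $\ell_p$ Volumetric Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell_p$ volumetric spanner of a finite set $X\subset\R^d$ is a subset from which every vector of $X$ can be formed with a coefficient vector of $\ell_p$ norm at most $1$. Let $s_p(d)$ be the size needed in the worst case, and let $q=p/(p-1)$. We prove that $s_p(d)=2d-1$ for every $2\le p<\infty$, and that $s_p(d)=(1+o(1))(d+d^{q/2})$ for $4/3<p\le2$. For smaller $p$, we show that the known upper bound $O(d^{q/2})$ is too large by a factor $q^{\Theta(q)}$ when $d$ is large. Over the complex numbers we determine the optimal size within a factor of $50$, simultaneously for all $d$ and all $1<p\le2$. Over the reals we determine it within a factor $O(1)^{\min\{d,q\}}$, and within a factor $O(1.104^q)$ for large $d$. The main construction is a local search on polynomial features of the input.
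\end{abstract}

\section{Introduction}\label{sec:intro}
Many algorithms replace a large family of vectors by a few of its members and recover the others as linear combinations. The size of the coefficients then governs how errors propagate. If the coefficients are measured in $\ell_\infty$, then $d$ vectors suffice in dimension $d$. This is Auerbach's lemma, and such a subset is called a barycentric spanner in online learning~\cite{AK08}. Hazan and Karnin~\cite{HK16} introduced the $\ell_2$ version, the \emph{volumetric spanner}, and showed that $12d$ vectors suffice. Woodruff and Yasuda~\cite{WY23} applied the same notion to low rank approximation and subspace embeddings.

Bhaskara, Mahabadi and Vakilian~\cite{BMV23} considered all $\ell_p$ norms. For $p\ge2$ they found spanners of size $3d$ by local search. For $1<p<2$, with $q=p/(p-1)$, they proved an upper bound $O(d^{q/2})$ and a lower bound $\Omega((d/\log n)^{q/2})$ for inputs of $n$ vectors. The constant $3$ is known not to be optimal: running their local search to an exact local optimum gives size $2d-1$. That bound also follows from earlier work on maximum volume submatrices~\cite{dHM07,MO18}, and it is the form quoted in~\cite{Mal26}.

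These results leave three questions. Does the size decrease from $2d-1$ towards $d$ as $p$ grows? What is the true size for $p<2$? And must it grow exponentially in $q$ as $p$ approaches $1$?

\subsection{Our Results}\label{sec:results}
Let $s_p(d)$ be the least $r$ such that every finite subset of $\R^d$ has an $\ell_p$ volumetric spanner of size at most $r$. Define $s_p^{\C}(d)$ in the same way over $\C$. Throughout, $q=p/(p-1)$ and $d\ge2$. Our bounds use the quantities
\begin{equation}\label{eq:LB}
L(d,q)=\frac{\Gamma(\frac12)\,\Gamma(\frac{d+q}2)}{\Gamma(\frac d2)\,\Gamma(\frac{q+1}2)},
\qquad
B(d,q)=\frac{\Gamma(d+\frac q2)}{\Gamma(d)\,\Gamma(1+\frac q2)}=\binom{d-1+q/2}{d-1}.
\end{equation}
Up to absolute constant factors, $L(d,q)$ equals $\big(1+\frac q{d-1}\big)^{(d-1)/2}\big(1+\frac{d-1}q\big)^{q/2}$.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that the following hold.
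\begin{enumerate}
\item[(a)] For $2\le p<\infty$, we have $s_p(d)=2d-1$.
\item[(b)] For every $p_0>4/3$, as $d\to\infty$ and uniformly in $p\in[p_0,2]$,
\[ s_p(d)=(1+o(1))\,(d+d^{q/2}). \]
\item[(c)] For all $d$ and all $1<p\le2$,
\[ L(d,q)\le s_p(d)\le C^{\min\{d,q\}}L(d,q). \]
Moreover, for each fixed $p\in(1,2]$, $\limsup_{d\to\infty}s_p(d)/L(d,q)\le C\cdot1.104^q$.
\item[(d)] For all $d$ and all $1<p\le2$,
\[ B(d,q)\le s_p^{\C}(d)\le50\,B(d,q). \]
\end{enumerate}
\end{theorem}

\paragraph{The range $p\ge2$.} The new part of (a) is the lower bound, which holds even when vectors may be repeated. Thus the optimal size stays at $2d-1$ for every finite $p\ge2$ and drops to $d$ only at $p=\infty$. A larger $p$ does help when approximation is allowed. With $d\le r\le2d-1$ vectors we achieve the factor $(\frac d{r-d+1})^{1/p}$, where the earlier bound has exponent $1/2$. This factor is exactly optimal whenever $r-d+1$ divides $d$ (Theorem~\ref{thm:tradeoff}).

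\paragraph{The range $4/3<p\le2$.} Part (b) removes the logarithmic gap in~\cite{BMV23} and identifies the leading constant. The Euclidean sphere is not the hardest input in this range. For fixed $p\in(4/3,2)$, the matching lower bound comes from sign vectors supported on the lines of a finite plane. The threshold $4/3$ is sharp, in the sense that the formula in (b) fails for every $p<4/3$.

\paragraph{Smaller $p$.} Here we improve the construction itself, by running local search on monomials in the coordinates of the vectors. For fixed $p$, part (c) places the coefficient of $d^{q/2}$ between $\Omega((e/q)^{q/2})$ and $O(1.104^q(e/q)^{q/2})$; the previous upper bound on it was $O(1)$. For fixed $d$, part (c) gives $s_p(d)=\Theta_d(q^{(d-1)/2})$, whereas the previous upper bound was exponential in $q$.

\paragraph{What is not settled.} One would like to know $s_p(d)$ within an absolute constant factor for all $p$ and $d$. We obtain this over $\C$, and over $\R$ whenever $\min\{d,q\}$ is bounded. We do not obtain it over $\R$ when both $d$ and $q$ grow. Section~\ref{sec:applications} relates the remaining gap to a question of Lata\l a and Nayar~\cite{LN20}.

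\subsection{Related work}\label{sec:related}
The local search analysis in Lemma~\ref{lem:ls} comes from~\cite{dHM07,MO18,MSTX19,BMV23}. Passing to tensor powers to reduce an even exponent to the exponent $2$ is a known device. Schechtman~\cite{Sch11} used it for embeddings into $\ell_q^m$, and Lata\l a and Nayar~\cite{LN20} used it to compare weak and strong moments. Barvinok~\cite{Bar14} combined polynomial features with Chebyshev polynomials to approximate convex bodies by polytopes, and Theorem~\ref{thm:cheb} adapts his idea to $\ell_q$ sums.

Averaging over the sphere, as in Corollary~\ref{cor:sphere}, goes back to the computation of summing norms of Euclidean space~\cite{Gor69}. Vectors supported on lines or on blocks of a design are familiar from compressed sensing and frame theory~\cite{DeV07,FMT12}. It is also known that for non-even exponents, discrete measures can have smaller frame energy than the uniform measure~\cite{BGMPV22}.

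In dual form, a spanner bounds the uniform norm on a function space by an unweighted sum over sample points; see~\cite{KPUU24} for the $\ell_2$ case. Pellegrino and Teixeira~\cite{PT26} recently obtained two-sided weighted discretizations of $L_q$ norms with $O_q(d^{q/2})$ points. That is a different guarantee, and we do not use it.

\section{Preliminaries and Notation}\label{sec:prelims}
We write $\F$ for $\R$ or $\C$, and work over $\R$ unless stated otherwise.

\begin{definition}
Let $X=\{v_1,\dots,v_n\}\subset\F^d$ and $c\ge1$. A set $S\subseteq[n]$ is a \emph{$c$-approximate $\ell_p$ volumetric spanner} of $X$ if each $v_j$ equals $\sum_{i\in S}\alpha_iv_i$ for some $\alpha$ with $\norm{\alpha}_p\le c$. When $c=1$ we call $S$ an \emph{$\ell_p$ spanner}. We write $c_p(d,r)$ for the least $c\ge1$ such that every finite $X\subset\R^d$ has a $c$-approximate spanner of size at most $r$.
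\end{definition}

The condition is automatic for $j\in S$. Both $s_p(d)$ and $c_p(d,r)$ are nondecreasing in $d$.

\begin{lemma}[Dual form]\label{lem:dual}
For $1<p<\infty$, the set $S$ is a $c$-approximate $\ell_p$ volumetric spanner if and only if
\[ |\iprod{v_j,y}|^q\le c^q\sum_{i\in S}|\iprod{v_i,y}|^q\qquad\text{for all }j\in[n]\text{ and }y\in\F^d. \]
\end{lemma}
\begin{proof}
The set $\{\sum_{i\in S}\alpha_iv_i:\norm{\alpha}_p\le c\}$ is compact, convex and invariant under scalars of modulus one. Its support function is $c(\sum_{i\in S}|\iprod{v_i,y}|^q)^{1/q}$. Apply the separation theorem.
\end{proof}

\noindent{\bf Moments of the sphere.} Let $U$ be uniform on the unit sphere of $\F^d$. Then $|U_1|^2$ has distribution $\mathrm{Beta}(\frac12,\frac{d-1}2)$ over $\R$, and $\mathrm{Beta}(1,d-1)$ over $\C$. Hence $\E|U_1|^q$ equals $1/L(d,q)$ over $\R$ and $1/B(d,q)$ over $\C$.

By Stirling's formula, $\Gamma(x+\frac12)/(x/e)^x$ lies between two positive constants for all $x>0$. So, with absolute implied constants,
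\begin{equation}\label{eq:stirling}
L(d,q)=\Theta\left(\Big(1+\frac q{d-1}\Big)^{(d-1)/2}\Big(1+\frac{d-1}q\Big)^{q/2}\right).
\end{equation}

\begin{lemma}\label{lem:BL}
For $q\ge2$, we have $B(d,q)\le2^{q/2}L(d,q)$.
\end{lemma}
\begin{proof}
Let $h(x)=\Gamma(x+q/2)/\Gamma(x)=\E\,G_x^{q/2}$, where $G_x$ is a Gamma variable of shape $x$. Then $B=h(d)/h(1)$ and $L=h(d/2)/h(1/2)$. The function $h$ is increasing, so $h(1/2)\le h(1)$. Since $G_d$ is a sum of two independent copies of $G_{d/2}$, convexity gives $h(d)\le2^{q/2}h(d/2)$.
\end{proof}

We use the following published result in the regime $q\ge d$.

\begin{theorem}[Nasz\'odi, Nazarov and Ryabogin~\cite{NNR20}]\label{thm:nnr}
There is an absolute constant $C_0\ge1$ with the following property. For every convex body $K\subset\R^d$ with center of mass at the origin and every $\eps\in(0,\frac12)$, there is a polytope $P$ with at most $C_0^d\eps^{-(d-1)/2}$ vertices such that $(1-\eps)K\subseteq P\subseteq K$.
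\end{theorem}

\section{Local Search and Bounds for Volumetric Spanners}\label{sec:main}

\subsection{Local Search on Feature Vectors}
The procedure takes vectors $\phi_1,\dots,\phi_n\in\F^D$, an integer $r\ge D$ and a parameter $\delta\ge0$. If $n\le r$, it returns $[n]$. Otherwise it works in the span of the $\phi_i$ and starts from a set $S$ of size $r$ that contains a basis. It exchanges an index of $S$ for one outside $S$ as long as this multiplies $\det\sum_{i\in S}\phi_i\phi_i^*$ by more than $1+\delta$. The determinant strictly increases, so the procedure stops.

For real input, $\delta>0$ and a greedy starting set, the number of exchanges is $O(\frac D\delta\log r)$~\cite[Lemma~3.1]{BMV23}. In particular, with $\delta=1/r$ the number of arithmetic operations is polynomial in $n$ and $r$.

The next lemma records the standard guarantee, together with an $\ell_\infty$ bound that follows from the same identity.

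\begin{lemma}\label{lem:ls}
The output $S$ has size at most $r$. For every $j\notin S$ we have $\phi_j=\sum_{i\in S}\alpha_i\phi_i$, where
\[ \norm{\alpha}_2^2\le\frac{D+r\delta}{r-D+1}\qquad\text{and}\qquad\norm{\alpha}_\infty^2\le1+\delta. \]
\end{lemma}
\begin{proof}
The first bound increases with $D$, so we may assume that the $\phi_i$ span $\F^D$. Put
\[ M=\sum_{i\in S}\phi_i\phi_i^*,\qquad\tau_i=\phi_i^*M^{-1}\phi_i,\qquad\alpha_i=\phi_i^*M^{-1}\phi_j. \]
Then $\sum_{i\in S}\alpha_i\phi_i=\phi_j$ and $\norm{\alpha}_2^2=\tau_j$. Also $\sum_{i\in S}\tau_i=D$, and $\tau_i\le1$ for $i\in S$. The matrix determinant lemma and the stopping rule give, for each $i\in S$,
\[ \frac{\det(M-\phi_i\phi_i^*+\phi_j\phi_j^*)}{\det M}=(1-\tau_i)(1+\tau_j)+|\alpha_i|^2\le1+\delta. \]
The product $(1-\tau_i)(1+\tau_j)$ is nonnegative, which proves the $\ell_\infty$ bound. Summing over $i\in S$ gives $(r-D)(1+\tau_j)+\tau_j\le r(1+\delta)$, which rearranges to the $\ell_2$ bound.
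\end{proof}

Suppose $\phi_i$ lists the values at $v_i$ of $D$ fixed monomials, and $f$ is a linear combination of these monomials. Then $f(v_j)=\sum_{i\in S}\alpha_if(v_i)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:poly}
|f(v_j)|^2\le\frac{D+r\delta}{r-D+1}\sum_{i\in S}|f(v_i)|^2\qquad(j\notin S).
\end{equation}

\subsection{Spanners for \texorpdfstring{$p\ge2$}{p>=2}}
We first determine the trade-off between size and approximation, and then the size of exact spanners.

\begin{theorem}[Size versus approximation]\label{thm:tradeoff}
Let $2\le p<\infty$ and $d\le r\le2d-1$, and put $m=r-d+1$. Then
\[ \lfloor d/m\rfloor^{1/p}\le c_p(d,r)\le(d/m)^{1/p}. \]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:ls} with $\phi_i=v_i$ and $\delta=0$. For $j\notin S$ it gives $\norm{\alpha}_p^p\le\norm{\alpha}_\infty^{p-2}\norm{\alpha}_2^2\le d/m$.

For the lower bound, let $a=\lfloor d/m\rfloor$ and choose $m$ disjoint blocks of $a$ coordinates. Let $X$ consist of $e_1,\dots,e_d$ and, for each block, the negative of the sum of its basis vectors. Then $|X|=r+1$, so a set of size at most $r$ omits some vector. A basis vector outside the blocks is not in the span of the other vectors. A vector in a block can only be represented by using the other $a$ vectors of that block, each with coefficient $-1$. This forces $\norm{\alpha}_p\ge a^{1/p}$.
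\end{proof}

\begin{theorem}[Lower bound for finite $p$]\label{thm:2d}
The set
\[ X=\{e_1\}\cup\Big\{e_i\pm\tfrac1{2d}e_1:2\le i\le d\Big\} \]
has no $\ell_p$ spanner of size less than $2d-1$ for any $p<\infty$, even if repetitions are allowed.
\end{theorem}
\begin{proof}
Let $S$ be a spanner, possibly a multiset, with $|S|\le2d-2$. Fix $i\ge2$. Only the pair $e_i\pm\frac1{2d}e_1$ has a nonzero $i$th coordinate, so $S$ contains an element of this pair.

Suppose it contains exactly one, counting multiplicity. A representation of the other member must use that element with coefficient $1$. The two members differ, so some further coefficient is nonzero. Then $\norm{\alpha}_p>1$, because $p$ is finite.

So $S$ contains at least two elements from each of the $d-1$ pairs, and therefore contains nothing else. A combination of these elements with coefficients in $[-1,1]$ has first coordinate at most $(2d-2)/(2d)<1$. Hence $e_1$ cannot be represented, a contradiction.
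\end{proof}

Theorem~\ref{thm:tradeoff} with $r=2d-1$ and Theorem~\ref{thm:2d} prove Theorem~\ref{thm:main}(a). Taking $r=2d$ and $\delta=1/r$ in Lemma~\ref{lem:ls}, as the analysis of~\cite{BMV23} permits, gives an exact spanner in polynomial time with one more vector than the worst-case optimum.

\subsection{Spanners for \texorpdfstring{$4/3<p\le2$}{4/3<p<=2}}
We begin with an averaging lemma, which we use for several lower bounds.

\begin{lemma}\label{lem:energy}
Let $X=\{v_1,\dots,v_n\}\subset\F^d$, let $0\le\eta<1$, and let $u$ be a random vector. Suppose that $\max_j|\iprod{v_j,u}|\ge1-\eta$ always holds, and that $\E|\iprod{v_j,u}|^q\le\mathcal E$ for every $j$. Then every $c$-approximate $\ell_p$ volumetric spanner $S$ of $X$ satisfies $|S|\ge(1-\eta)^q/(c^q\mathcal E)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:dual} gives $(1-\eta)^q\le c^q\sum_{i\in S}|\iprod{v_i,u}|^q$. Take expectations.
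\end{proof}

\begin{corollary}\label{cor:sphere}
For $1<p\le2$, we have $s_p(d)\ge L(d,q)$, $s_p^{\C}(d)\ge B(d,q)$, and $c_p(d,r)\ge(L(d,q)/r)^{1/q}$.
\end{corollary}
\begin{proof}
Let $X$ be an $\eta$-net of the unit sphere, let $u$ be uniform on the sphere, and let $\eta\to0$.
\end{proof}

For fixed $p<2$, this already matches the order $d^{q/2}$ of the upper bound in~\cite{BMV23}. However, $L(d,q)\sim d^{q/2}/\E|g|^q$ for a standard Gaussian $g$, and $\E|g|^q>1$. The loss arises because inner products on the sphere fluctuate in absolute value. In the next construction, almost all inner products have absolute value at most $d^{-1/2}$.

\begin{lemma}[Signed lines]\label{lem:lines}
Let $t$ be prime and $2\le q\le4$. There is a finite symmetric set $X$ of unit vectors spanning $\R^{t^2}$ such that, for $u$ uniform on $X$ and every $v\in X$,
\[ \E|\iprod{v,u}|^q\le t^{-q}\big(1+3t^{q/2-2}\big). \]
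Consequently, $s_p(d)\ge t^q/(1+3t^{q/2-2})$ for all $d\ge t^2$.
\end{lemma}
\begin{proof}
Index the coordinates by $\mathbb Z_t^2$, and consider the $t^2$ lines $\{(x,ax+b):x\in\mathbb Z_t\}$. Let $X$ consist of all vectors that have entries $\pm t^{-1/2}$ on one line and vanish elsewhere. This set is symmetric and spans $\R^{t^2}$.

Fix $v\in X$. Two distinct lines share at most one point. So if $u$ and $v$ lie on different lines, then $|\iprod{v,u}|\le1/t$. With probability $t^{-2}$ they lie on the same line. Conditioned on this event, $t\iprod{v,u}$ is a sum of $t$ independent signs, whose fourth moment is at most $3t^2$. The conditional $q$th moment of $|\iprod{v,u}|$ is therefore at most $(3t^{-2})^{q/4}\le3t^{-q/2}$. Adding the two contributions gives $t^{-q}+3t^{-2-q/2}$. The last claim is Lemma~\ref{lem:energy} with $\eta=0$.
\end{proof}

When $q$ is close to $2$, the additive term $d$ matters as well. Random tight frames account for it.

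\begin{lemma}\label{lem:frames}
Along any sequence with $d\to\infty$ and $q\to2$, where $q\ge2$, we have $s_p(d)\ge(1-o(1))(d+d^{q/2})$.
\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$ and let $n=d+\lfloor(1-\eta)d^{q/2}\rfloor$. Let $P$ be the orthogonal projection onto a uniformly random $d$-dimensional subspace of $\R^n$. Put $v_i=Pe_i$, so that $\iprod{v_i,v_j}=P_{ij}$. Call $j$ \emph{forced} if $\sum_{i\ne j}|P_{ij}|^q<P_{jj}^q$. By Lemma~\ref{lem:dual} with $y=v_j$, every $\ell_p$ spanner contains every forced index.

Fix $j$. Since $P^2=P$, the vector $(P_{ij})_{i\ne j}$ has squared length $P_{jj}(1-P_{jj})$. Its direction $\theta$ is uniform on the unit sphere of $\R^{n-1}$, by invariance under orthogonal maps that fix $e_j$. Thus $j$ is forced exactly when
\begin{equation}\label{eq:forced}
\norm{\theta}_q^q\,\Big(\frac{1-P_{jj}}{P_{jj}}\Big)^{q/2}<1.
\end{equation}

The ratio $(1-P_{jj})/P_{jj}$ is distributed as a quotient of chi-squared variables with $n-d$ and $d$ degrees of freedom. So it equals $(1+o(1))(n-d)/d$ in probability. Next, write $\theta$ as a normalized Gaussian vector. Chebyshev's inequality and $\E|g|^q\to1$ show that $\norm{\theta}_q^q=(1+o(1))n^{1-q/2}$ in probability. Finally,
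\[ n^{1-q/2}\Big(\frac{n-d}d\Big)^{q/2}\le\frac{n-d}{d^{q/2}}\le1-\eta. \]
Hence \eqref{eq:forced} holds with probability $1-o(1)$. By linearity of expectation, some $P$ has $(1-o(1))n$ forced indices. Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Here $2\le q\le q_0$ for a fixed $q_0<4$. Write $N=d+d^{q/2}$.

\emph{Upper bound.} Let $x=1-2/q\in[0,\frac12]$, and let $r=\lceil e^{1/\ln d}N\rceil=\rho N$. Apply Lemma~\ref{lem:ls} to the $v_i$ with $\delta=1/r$. By H\"older's inequality,
\[ \norm{\alpha}_p^2\le r^x\norm{\alpha}_2^2\le\frac{(d+1)r^x}{r-d+1}. \]
Since $q/2-1\ge x$, we have
\[ dN^x=d^{q/2}(1+d^{1-q/2})^x\le d^{q/2}\exp(xd^{-x})\le d^{q/2}\exp\Big(\frac1{e\ln d}\Big). \]
For large $d$ we also have $(1+\frac1d)\exp(\frac1{e\ln d})\le\exp(\frac1{2\ln d})\le\rho^{1/2}$. Together with $\rho^x\le\rho^{1/2}$, this gives
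\[ (d+1)r^x\le\rho\,d^{q/2}\le r-d. \]
So $S$ is an $\ell_p$ spanner of size at most $r=(1+o(1))N$.

\emph{Lower bound.} By compactness, it is enough to treat sequences with $d\to\infty$ and $q\to q_*\in[2,q_0]$. The case $q_*=2$ is Lemma~\ref{lem:frames}. If $q_*>2$, then $N\sim d^{q/2}$. Let $t$ be the largest prime not exceeding $\sqrt d$. The prime number theorem gives $t\sim\sqrt d$. Since $q_0<4$, Lemma~\ref{lem:lines} gives $s_p(d)\ge(1-o(1))d^{q/2}$.
\end{proof}

\subsection{Spanners for All \texorpdfstring{$p\in(1,2]$}{p in (1,2]}}
For $p<4/3$, local search on the vectors themselves no longer gives the best bound. We give three constructions. The first is optimal over $\C$ up to an absolute constant.

\begin{theorem}[Tensor powers]\label{thm:tensor}
For $1<p\le2$, every finite $X\subset\F^d$ has an $\ell_p$ spanner of size at most $50B(d,q)$. Over $\R$, it can be found with a number of arithmetic operations polynomial in $n$ and $B(d,q)$.
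\end{theorem}
\begin{proof}
Let $k\le q/2$ be a positive integer. Run local search on the $D=\binom{d+k-1}k\ge2$ monomials of degree $k$, with $\delta=1/r$. Apply \eqref{eq:poly} to $f(v)=\iprod{v,y}^k$, and then apply H\"older's inequality. For $j\notin S$ this gives
\begin{equation}\label{eq:tensor}
|\iprod{v_j,y}|^{2k}\le\frac{(D+1)\,r^{1-2k/q}}{r-D+1}\Big(\sum_{i\in S}|\iprod{v_i,y}|^q\Big)^{2k/q}.
\end{equation}
Take $r=\lceil(3D)^{q/(2k)}\rceil\ge3D$. Then $D+1\le3D/2$ and $r-D+1\ge2r/3$. The fraction in \eqref{eq:tensor} is therefore at most $\frac94Dr^{-2k/q}\le1$, and $S$ is an $\ell_p$ spanner by Lemma~\ref{lem:dual}.

To bound $r$, choose $k=\lfloor q/2\rfloor$ and write $q/2=k+\sigma$ with $0\le\sigma<1$. The function
\[ b\mapsto B(d,2b)=\prod_{i=1}^{d-1}\Big(1+\frac bi\Big) \]
is log-concave. Its values at $k$ and $k+1$ are $D$ and $D\frac{d+k}{k+1}$. Hence $B(d,q)\ge D(\frac{d+k}{k+1})^\sigma$. On the other hand,
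\[ D^{1/k}\le\frac{e(d+k)}k\le2e\,\frac{d+k}{k+1}. \]
It follows that $D^{q/(2k)}=D\cdot D^{\sigma/k}\le2eB(d,q)$. Since $q/(2k)<2$ and $B(d,q)\ge1$, we get $r\le18eB(d,q)+1\le50B(d,q)$.
\end{proof}

Together with Corollary~\ref{cor:sphere}, this proves Theorem~\ref{thm:main}(d).

The proof also shows that the threshold in part (b) is sharp. Fix $q>4$ and $\eta>0$, and take $k=2$ and $r=\lceil(1+\eta)D^{q/4}\rceil$. Then $D=o(r)$, so the fraction in \eqref{eq:tensor} tends to $(1+\eta)^{-4/q}<1$. As $D\sim d^2/2$, we conclude that $s_p(d)\le(2^{-q/4}+o(1))d^{q/2}$ for every fixed $p<4/3$.

Over $\R$, Theorem~\ref{thm:tensor} is within a factor $50\cdot2^{q/2}$ of optimal, by Lemma~\ref{lem:BL}. The second construction does better for large $d$. It uses the fact that real polynomials can be small on an interval.

\begin{theorem}[Chebyshev polynomials]\label{thm:cheb}
For every fixed $q\ge3$, with an absolute implied constant,
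\[ \limsup_{d\to\infty}\frac{s_p(d)}{d^{q/2}}=O\big(1.104^q(e/q)^{q/2}\big). \]
\end{theorem}
\begin{proof}
Let $\ell=\lfloor q/3\rfloor$, let $T_\ell$ be the Chebyshev polynomial of degree $\ell$, and let $\kappa=5^{5/6}/3$. We claim that
\begin{equation}\label{eq:cheb}
T_\ell(x)^2\le1+(\kappa|x|)^q\qquad\text{for all }x\in\R.
\end{equation}
This is clear for $|x|\le1$. If $|x|=\cosh s$ with $s\ge0$, then $T_\ell(x)^2=\cosh^2(\ell s)\le e^{2qs/3}$. The function $e^{2s/3}/\cosh s$ is largest at $e^{2s}=5$, where it equals $\kappa$. This proves \eqref{eq:cheb}.

Now set
\[ D=\binom{d+\ell}\ell,\qquad\lambda=\frac{1+(17D)^{1/(2\ell)}}2,\qquad r=\lceil(\kappa\lambda)^q\rceil. \]
As $d$ grows, $r$ has order $d^{q/2}$ and $D$ has order $d^\ell$. So $r\ge2D$ for large $d$. Run local search with $\delta=0$ on the $D$ monomials of degree at most $\ell$.

Suppose the output $S$ is not an $\ell_p$ spanner. By Lemma~\ref{lem:dual}, there are $j\notin S$ and $y$ with $\iprod{v_j,y}=1$ and $\sum_{i\in S}|\iprod{v_i,y}|^q<1$. Apply \eqref{eq:poly} to $f(v)=T_\ell(\lambda\iprod{v,y})$ and use \eqref{eq:cheb}. This gives
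\[ T_\ell(\lambda)^2\le\frac{2D}r\big(r+(\kappa\lambda)^q\big)\le4D. \]
But $\lambda\ge1$, so
\[ T_\ell(\lambda)\ge\tfrac12\big(\lambda+\sqrt{\lambda^2-1}\big)^\ell\ge\tfrac12(2\lambda-1)^\ell=\tfrac12\sqrt{17D}, \]
a contradiction. Thus $s_p(d)\le r$ for large $d$.

It remains to estimate $r$. From $D\sim d^\ell/\ell!$ and $\ell!\ge(\ell/e)^\ell$ we get
\[ \lim_{d\to\infty}\frac r{d^{q/2}}=\Big(\frac\kappa2\Big)^q\Big(\frac{17}{\ell!}\Big)^{q/(2\ell)}
\le17^{q/(2\ell)}\Big(\frac q{3\ell}\Big)^{q/2}\Big(\frac{\kappa\sqrt3}2\Big)^q\Big(\frac eq\Big)^{q/2}. \]
Since $q<3(\ell+1)$, the first factor on the right is at most $17^3$, and the second is at most $(1+1/\ell)^{3(\ell+1)/2}\le8$. Finally, $\kappa\sqrt3/2<1.104$.
\end{proof}

The third construction handles $q\ge d$. It takes a union of disjoint approximations to the convex hull.

\begin{theorem}[Peeling]\label{thm:peel}
There is an absolute constant $C_1$ such that $s_p(d)\le C_1^d(q/d)^{(d-1)/2}$ whenever $q\ge d$.
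\end{theorem}
\begin{proof}
Discard the zero vectors, and let $\eps=d/(4q)\le\frac14$. Given a nonempty $I\subseteq[n]$, apply Theorem~\ref{thm:nnr} to $K=\conv\{\pm v_i:i\in I\}$ inside its linear span. By Carath\'eodory's theorem, each vertex of the resulting polytope is a convex combination of at most $d+1$ of the vectors $\pm v_i$ with $i\in I$. So there is a set $T\subseteq I$ with $|T|\le(d+1)C_0^d\eps^{-(d-1)/2}$ such that
\[ (1-\eps)|\iprod{v_j,y}|\le\max_{i\in T}|\iprod{v_i,y}|\qquad\text{for all }j\in I\text{ and all }y. \]

Start from $I=[n]$, choose such a set $T$, remove it from $I$, and repeat. Stop after $m=\lceil e^{d/2}\rceil$ rounds, or earlier if $I$ becomes empty. Let $S$ be the union of the removed sets. An index $j\notin S$ was present in all $m$ rounds, and the removed sets are disjoint. Therefore
\[ \sum_{i\in S}|\iprod{v_i,y}|^q\ge m(1-\eps)^q|\iprod{v_j,y}|^q\ge|\iprod{v_j,y}|^q, \]
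where we used $(1-\eps)^q\ge e^{-2\eps q}=e^{-d/2}$. By Lemma~\ref{lem:dual}, $S$ is an $\ell_p$ spanner. Its size is at most $m(d+1)C_0^d(4q/d)^{(d-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The lower bound is Corollary~\ref{cor:sphere}. Theorem~\ref{thm:tensor} and Lemma~\ref{lem:BL} give $s_p(d)\le50\cdot2^{q/2}L(d,q)$. This proves the upper bound for $q\le d$, and the limiting statement for $q<3$.

For $q\ge d$, combine Theorem~\ref{thm:peel} with the bound $L(d,q)=\Omega((q/d)^{(d-1)/2})$, which follows from \eqref{eq:stirling}. For fixed $q\ge3$ and large $d$, \eqref{eq:stirling} gives $L(d,q)=\Theta((ed/q)^{q/2})$, so the limiting statement follows from Theorem~\ref{thm:cheb}.
\end{proof}

\section{Applications}\label{sec:applications}

\paragraph{Row selection.} By Lemma~\ref{lem:dual}, $s_p(d)$ is the least $r$ such that every matrix $A\in\R^{n\times d}$ has a submatrix $A_S$ of at most $r$ rows with
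\[ \norm{Ax}_\infty\le\norm{A_Sx}_q\qquad\text{for all }x. \]
Thus the optimal number of rows is exactly $2d-1$ for $1<q\le2$. It is $(1+o(1))d^{q/2}$ for each fixed $q\in(2,4)$.

\paragraph{Summing norms.} For a normed space $F$, let $\pi_q(F)$ be the least $\pi$ such that
\[ \sum_a\norm{x_a}^q\le\pi^q\sup_{\norm{f}_*\le1}\sum_a|f(x_a)|^q \]
for all finite families $(x_a)$ in $F$. Gordon~\cite{Gor69} showed that $\pi_q(\ell_2^d)^q=L(d,q)$. Lata\l a and Nayar~\cite{LN20} proved that $\pi_q(F)=O(\pi_q(\ell_2^d))$ for $q\ge2$ and $\dim F=d$, and asked whether the constant can be taken to be $1$. As $d\to\infty$ and then $q\to\infty$, their argument gives the constant $\sqrt2$.

\begin{corollary}\label{cor:summing}
Let $\Pi_q(d)$ be the supremum of $\pi_q(F)$ over real $d$-dimensional normed spaces. Then $\Pi_q(d)^q\le s_p(d)$, and
\[ \limsup_{q\to\infty}\ \limsup_{d\to\infty}\ \frac{\Pi_q(d)}{\pi_q(\ell_2^d)}\le1.104. \]
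For fixed $2<q<4$, we have $\Pi_q(d)=(1+o(1))\sqrt d$.
\end{corollary}
\begin{proof}
Let $X$ be a finite $\eta$-net of the dual unit sphere of $F$, and let $S$ be an $\ell_p$ spanner of $X$. Lemma~\ref{lem:dual} gives $(1-\eta)^q\norm{x}^q\le\sum_{f\in S}|f(x)|^q$ for every $x$. Summing over the $x_a$ and letting $\eta\to0$ gives $\pi_q(F)^q\le s_p(d)$. Both upper bounds now follow from Theorem~\ref{thm:main}.

For the lower bound, take $X$ from Lemma~\ref{lem:lines}, and give $\R^{t^2}$ the norm $\max_{v\in X}|\iprod{v,\cdot}|$. The dual unit ball is $\conv X$, and the members of $X$ have norm $1$. Using $X$ as the family $(x_a)$ gives $\pi_q^q\ge t^q/(1+3t^{q/2-2})$. Since $\Pi_q(d)$ is nondecreasing in $d$, we may take $t$ to be the largest prime not exceeding $\sqrt d$.
\end{proof}

In particular, Euclidean space is not extremal for $2<q<4$ and large $d$. This agrees with the behavior of frame energies at non-even exponents~\cite{BGMPV22}. The corollary also shows what closing the gap in Theorem~\ref{thm:main}(c) would involve. A bound $s_p(d)=O(L(d,q))$ would give the inequality asked for in~\cite{LN20} up to a factor $1+O(1/q)$.

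\section{Conclusion}\label{sec:conclusion}
The worst-case size of an $\ell_p$ volumetric spanner is now known exactly for $p\ge2$ and asymptotically for $p>4/3$. It is known up to a constant factor for every fixed $p>1$, and over $\C$ that factor is absolute. Three questions remain open. Is $s_p(d)=O(L(d,q))$ over $\R$, with an absolute constant? What is the leading constant for a fixed $p\le4/3$? Can an exact $\ell_2$ spanner of size $2d-1$, rather than $2d$, be found in polynomial time?

\end{document}
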